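\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Riesz projections of bounded functions]{Short proofs of the
Marzo--Seip theorems on Riesz projections of bounded functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo and Seip showed that the Riesz projection on the circle is a
contraction from $L^\infty$ to $L^p$ exactly when $p\le 4$, that its
norm grows like $p/(\pi e)$, and that the critical exponent on $\T^n$
lies in $[2+2/(2^n-1),4)$ when $n>1$. Short proofs of all three
theorems are given. The $L^4$ bound is obtained from Bessel's
inequality, and the upper bound for large $p$ from a single
application of the mean value property.
\end{abstract}

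\maketitle

\section{Introduction}

How much machinery is needed to estimate the Riesz projection of a
bounded function? The basic results on this subject are due to J. Marzo
and K. Seip \cite{MS}. We reprove them here using only the elements of
Fourier series and, in several variables, the Riesz--Thorin theorem.

Let $\sigma_n$ be the Haar probability measure on $\T^n$. All functions
are complex valued. The Riesz projection $P_n^+$ is the orthogonal
projection of $L^2(\T^n)$ onto the closed span of the monomials
$\zeta^\alpha$ with $\alpha_1,\dots,\alpha_n\ge0$. We put
\[
 \|P_n^+\|_{\infty,p}=\sup_{\|f\|_\infty\le1}\|P_n^+f\|_p,
 \qquad
 p_n=\sup\{p\ge2:\ \|P_n^+\|_{\infty,p}=1\}.
\]
The norm is nondecreasing in $p$, and it is at least $1$ because
constants are preserved. The number $p_n$ is the critical exponent of
$P_n^+$.

There are three theorems in \cite{MS}. The first is that $p_1=4$. Its
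proof, which is reproduced in \cite{BLS} and adapted in \cite{Bre},
compares the squares of $P_1^+f$ and $f-P_1^+f$. That argument is
already brief, and ours is about as long. What we gain is that the
proof stays in $L^2$: we need neither an approximation step nor
M. Riesz's theorem to know beforehand that $P_1^+f$ is in $L^4$.

The second theorem is that $\|P_1^+\|_{\infty,p}\sim p/(\pi e)$, and
here the saving is substantial. The original proof passes to the
Hilbert transform, quotes Zygmund's inequality for real functions,
integrates the distribution function, reaches complex functions by
Gaussian averaging, and finishes with Stirling's formula. We know of no
later proof. Ours treats complex functions directly, uses none of these
steps, and gives explicit bounds for every $p\ge 2$.

The third theorem is that $2+2/(2^n-1)\le p_n<4$ for $n>1$. For the
lower bound we keep the interpolation idea of \cite{MS} and only remove
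the induction and the mixed norms. For the upper bound, a few lines
give $p_n\le3$, an improvement first obtained by O. F. Brevig,
A. Llinares, and Seip \cite{BLS} through a longer computation.

Sections 2--4 treat the theorems in this order, and Section 5 relates
the proofs to more recent results.

\section{The critical exponent on the circle}

\begin{theorem}\label{one}
We have $\|P_1^+\|_{\infty,p}=1$ if and only if $p\le4$.
\end{theorem}

\begin{proof}
Let $\|f\|_\infty\le1$ and $u=P_1^+f$, and let $c_k$ be the Fourier
coefficients of $|u|^2$. For $k\ge0$ we have $f-u\perp\zeta^ku$, which
says that $c_k$ is also the $k$-th Fourier coefficient of $f\bar u$.
By Bessel's inequality,
$\sum_{k\ge0}|c_k|^2\le\|f\bar u\|_2^2\le\|u\|_2^2=c_0$. Since
$c_{-k}=\overline{c_k}$, it follows that $|u|^2$ is in $L^2$ and
\begin{equation}\label{four}
 \|u\|_4^4=\sum_{k\in\Z}|c_k|^2\le 2c_0-c_0^2\le1.
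\end{equation}

Now let $p>4$ and $0<a^2<(p-4)/p^2$. The unimodular function
\[
 f(\zeta)=\frac{1-a\bar\zeta}{1-a\zeta}
 =\frac{1-a^2}{1-a\zeta}-a\bar\zeta
\]
has projection $(1-a^2)/(1-a\zeta)$. Keeping two terms of the series
$(1-a\zeta)^{-p/2}=1+\frac p2a\zeta+\cdots$, we get
\[
 \|P_1^+f\|_p^p=(1-a^2)^p\,\|(1-a\zeta)^{-p/2}\|_2^2
 \ge(1-pa^2)\Bigl(1+\frac{p^2a^2}4\Bigr)>1. \qedhere
\]
\end{proof}

The test function is the complex conjugate of the one in \cite{MS}; see
also the discussion of reproducing kernels in \cite{BLS}. The closest
relative of \eqref{four} that we know is the proof of
\cite[Theorem~1]{BLS}, where $f$ is multiplied by the conjugate of the
inner factor of $u$ and one Fourier coefficient is estimated.

\section{Growth of $\|P_1^+\|_{\infty,p}$ for large $p$}

\begin{theorem}\label{two}
For $2\le p<\infty$,
\[
 \pi^{-1/p}\le\frac{\pi e}{p}\,\|P_1^+\|_{\infty,p}
 \le\frac{p}{p-1}\,(2e^\pi p)^{1/p}.
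\]
In particular, $p^{-1}\|P_1^+\|_{\infty,p}\to(\pi e)^{-1}$ as
$p\to\infty$.
\end{theorem}

The upper bound comes from the next lemma. Its proof combines two known
ideas. One is to apply the mean value property to an exponential, as in
Zygmund's inequality \cite[Chap.~VII, Theorem~2.11]{Zyg}. The other is
to work with functions of the analytic product
$P_1^+f\cdot\overline{(f-P_1^+f)}$, as do B. Hollenbeck and
I. Verbitsky \cite{HV} and X. Fu and D. Li \cite{FL}.

\begin{lemma}
If $\|f\|_\infty\le1$ and $0<\beta<\pi$, then
\[
 \int_\T e^{\beta|P_1^+f|}\,d\sigma_1\le\frac{2e^\beta}{\cos(\beta/2)}.
\]
\end{lemma}

\begin{proof}
The Fej\'er means of $f$ are bounded by $1$, and their projections tend
to $P_1^+f$ almost everywhere along a subsequence. By Fatou's lemma we
may therefore assume that $f$ is a trigonometric polynomial. With
$u=P_1^+f$, the function
\[
 G=u\,\overline{(u-f)}=|u|^2-u\bar f
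\]
is then a polynomial in $\zeta$ without constant term. As
$\cosh(\beta\sqrt z)$ is an entire function of $z$, the mean of
$\cosh(\beta\sqrt G)$ over $\T$ is $1$.

At a given point of $\T$, put $r=|u|$ and write $G=w^2$, where $w=s+it$
and $s\ge0$. We claim that $s\ge r-1$ and $|t|\le1/2$. If $r=0$, then
$w=0$ and this is clear. Otherwise we use that
\[
 |w-r|\,|w+r|=|u\bar f|\le r.
\]
Since $|w+r|\ge r$, we get $|w-r|\le1$, so $s\ge r-1$. Since
$(w-r)(\bar w+r)$ has imaginary part $2rt$, we also get $|t|\le1/2$.
Consequently,
\[
 \operatorname{Re}\cosh(\beta\sqrt G)=\cosh(\beta s)\cos(\beta t)
 \ge\tfrac12\,e^{\beta(|u|-1)}\cos(\beta/2),
\]
and it remains to integrate over $\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\|f\|_\infty\le1$ and $u=P_1^+f$. The inequality $x\le e^{x-1}$
with $x=\beta|u|/p$ gives $|u|^p\le(p/(\beta e))^p\,e^{\beta|u|}$. By
the lemma,
\[
 \|u\|_p\le\frac p{\beta e}
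 \Bigl(\frac{2e^\beta}{\cos(\beta/2)}\Bigr)^{1/p}.
\]
The choice $\beta=\pi(1-1/p)$, for which
$\cos(\beta/2)=\sin(\pi/(2p))\ge1/p$, yields the upper bound.

For the lower bound we take, as in \cite{MS}, the sawtooth function
\[
 f(e^{i\theta})=1-\frac\theta\pi
 =\frac2\pi\sum_{k\ge1}\frac{\sin k\theta}k,\qquad 0<\theta<2\pi.
\]
Then $\|f\|_\infty=1$ and $P_1^+f(\zeta)=\frac i\pi\log(1-\zeta)$. Thus
$|P_1^+f|\ge p/\pi$ on the arc $|\arg\zeta|\le e^{-p}$. This arc has
measure $e^{-p}/\pi$, so
$\|P_1^+f\|_p\ge\frac{p}{\pi e}\,\pi^{-1/p}$.
\end{proof}

The companion result in \cite{MS} for the Hilbert transform $H$ follows
at once. Indeed, $2P_1^+f=f+iHf+\hat f(0)$, so $\|Hf\|_p$ and
$2\|P_1^+f\|_p$ differ by at most $2\|f\|_\infty$. As the sawtooth
function is real, the norm of $H$ from $L^\infty$ to $L^p$ is
asymptotic to $2p/(\pi e)$ for both real and complex scalars.

\section{Critical exponents in several variables}

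\begin{theorem}\label{three}
If $n>1$, then $2+\dfrac2{2^n-1}\le p_n\le3$. In particular, $p_n<4$.
\end{theorem}

We use the Riesz--Thorin theorem \cite[Theorem~1.3.4]{Gra} in the
following form: if a linear operator on complex functions is a
contraction from $L^q$ to $L^p$ for two points $(1/q,1/p)$ of
$[0,1]^2$, then it is a contraction for every point of the segment
joining them.

\begin{proof}
Let $Q_j$ be the operator on $L^2(\T^n)$ that applies $P_1^+$ in the
$j$-th variable. It is a contraction on $L^2(\T^n)$, and by
Theorem~\ref{one} and Fubini's theorem also from $L^\infty(\T^n)$ to
$L^4(\T^n)$. Hence it is a contraction from $L^q(\T^n)$ to $L^p(\T^n)$
whenever
\[
 \frac12-\frac1p=\frac12\Bigl(\frac12-\frac1q\Bigr),
 \qquad 2\le q\le\infty.
\]
Starting from $q=\infty$ and applying this $n$ times, we see that
$P_n^+=Q_n\cdots Q_1$ is a contraction from $L^\infty$ to $L^p$ when
$1/2-1/p=2^{-n-1}$, that is, when $p=2+2/(2^n-1)$.

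For the upper bound, write $\zeta_1\bar\zeta_2=e^{i\theta}$, so that
$\theta$ is uniformly distributed. For $0<\eps<1$, consider the
unimodular function
\[
 f(\zeta)=\zeta_1\zeta_2
 \Bigl(\sqrt{1-\eps^2\sin^2\theta}+i\eps\sin\theta\Bigr).
\]
The projection keeps the monomial $\zeta_1\zeta_2e^{ik\theta}$ only if
$|k|\le1$, and the square root has only even frequencies. Hence
$P_n^+f=\zeta_1\zeta_2(m+i\eps\sin\theta)$, where
$m=1-\eps^2/4-3\eps^4/64+O(\eps^6)$ is the mean of the square root.
Therefore
\[
 |P_n^+f|^2=m^2+\eps^2\sin^2\theta
 =1-\frac{\eps^2}2\cos2\theta-\frac{\eps^4}{32}+O(\eps^6).
\]
Using $(1+x)^{p/2}=1+\frac p2x+\frac{p(p-2)}8x^2+O(|x|^3)$ and
integrating, we obtain
\[
 \|P_n^+f\|_p^p=1+\frac{p(p-3)}{64}\,\eps^4+O(\eps^6),
\]
which exceeds $1$ when $p>3$ and $\eps$ is small.
\end{proof}

Perturbing $\zeta_1\zeta_2$ in the direction $\zeta_1^2-\zeta_2^2$ is
the idea of \cite{BLS}, and L. Kovalev \cite[Section~4]{Kov} finds the
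same final expansion for the first Fourier partial sum of
$e^{i\eps\cos\theta}$. Our variant is chosen so that only the one
coefficient $m$ has to be computed.

\section{Comments}

The upper estimates in Sections 2 and 3 express the same fact, namely
that $|u|^2-u\bar f$ has only positive frequencies. The first of them
gives a little more than Theorem~\ref{one}: by \eqref{four},
\[
 \|P_1^+f\|_4^4\le1-\bigl(1-\|P_1^+f\|_2^2\bigr)^2
 \qquad\text{when }\|f\|_\infty\le1.
\]
Thus $\|P_1^+f\|_4=1$ forces $\|P_1^+f\|_2=1$, which means that $f$ is
inner. This recovers the case of equality found in \cite{BLS}.

The lower bound in Theorem~\ref{three} is no longer the best one known.
Fu and Li \cite{FL} have proved, by constructing a subharmonic
minorant, that $P_1^+$ is a contraction from $L^q$ to $L^{4(1-1/q)}$
for $1<q<\infty$. Using their theorem in place of interpolation gives
$p_n\ge2+2/n$, as anticipated in \cite{BLS}, and hence $p_2=3$. In the
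other direction, S. Konyagin, H. Queff\'elec, E. Saksman, and Seip
\cite{KQSS} have shown that $p_n\to2$. Neither result is used or
reproved above.

\end{document}
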